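# The slowest one-dimensional kinetically constrained models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider kinetically constrained models on $N$ sites of $\mathbb Z$ with arbitrary inhomogeneous rules of range $R$, infection probability at least $q$, and any irreducible component. Hartarsky proved that their relaxation time is at most $(2/q)^{CR^2\min(\log N,\,R\log(2/q))}$. For each fixed $R$, we determine the largest relaxation time in this class up to a factor polynomial in $1/q$: it is that of the East model at density $q^R$. We also determine the order of its logarithm uniformly in $q$, $R$ and $N$. This removes a factor $R$ from the exponent of Hartarsky's bound.

## 1. Introduction

Throughout, $\log=\log_2$. The constants $c,C>0$ and those implicit in $O(\cdot)$ are absolute.

### 1.1 Setting

Fix an integer $R\ge1$ and $q\in(0,1)$. Following [8], a *general kinetically constrained model* (KCM) on a finite set $L\subset\mathbb Z$ consists of the following data.

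- Each site $x$ has a finite probability space $(\mathcal S_x,\pi_x)$ with positive atoms, and an event "$x$ is *infected*" of probability $q_x\ge q$. We put $\pi=\bigotimes_x\pi_x$.
- Each site has a *constraint* $c_x\in\{0,1\}$, an arbitrary nondecreasing function of the set of infected sites in $[x-R,x+R]\setminus\{x\}$. This is equivalent to giving an update family of range $R$ at each site. Boundary conditions are absorbed into the $c_x$.
- A change of state at $x$ is *legal* if $c_x=1$. We fix a connected component $\mathcal C$ of the configuration space under legal changes, and put $\mu=\pi(\cdot\mid\mathcal C)$.

Each site with $c_x=1$ is resampled from $\pi_x$ at rate one. The relaxation time $T_{\rm rel}$ is the least constant such that, for all $f$,
$$\operatorname{Var}_\mu(f)\le T_{\rm rel}\,\mathcal D(f),\qquad \mathcal D(f)=\sum_x\mu(c_x\operatorname{Var}_xf).$$
Let $\Gamma(q,R,N)$ be the supremum of $T_{\rm rel}$ over all such models with $|L|\le N$, and let $\Gamma(q,R,\infty)=\sup_N\Gamma(q,R,N)$. Section 8 shows that $\Gamma(q,R,\infty)$ also bounds the relaxation time in infinite volume.

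For $2R\le N\le\infty$, define
$$\rho=q^R,\qquad \theta=\log\frac1\rho,\qquad n=\min\Big(\log\frac NR,\ \theta\Big),\qquad \Phi=n\theta-\frac{n^2}2+n\log n .$$

### 1.2 Previous results

To our knowledge, the best bound for general KCM is Hartarsky's [8, Theorem 1]:
$$\log\Gamma(q,R,N)\le CR^2\log(2/q)\,\min\big(\log N,\ R\log(2/q)\big).\tag{1}$$
For homogeneous supercritical rooted models, $\log T_{\rm rel}$ has order $\log^2(1/q)$ as $q\to0$, with unspecified constants depending on the model [11, 12]. See [9] for a survey.

Much more is known for the East model, in which $R=1$ and a site needs its left neighbour to be infected. Aldous and Diaconis [1] found the order of $\log T_{\rm rel}$. Cancrini, Martinelli, Roberto and Toninelli [3] found the leading constant. Chleboun, Faggionato and Martinelli [5, Theorem 2], [6, Theorem 2] proved that $\log T_{\rm rel}=\Phi+O(\theta)$.

### 1.3 New results

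The *$R$-East model* has two states per site and $q_x=q$. Its constraint at $x$ requires all of $x-R,\dots,x-1$ to be infected. We consider it on $\{1,\dots,N\}$ with infected boundary condition, or on $\mathbb Z$ if $N=\infty$.

**Theorem 1 (sharp asymptotics).** For all $q\le1/2$, $R\ge1$ and $2R\le N\le\infty$,
$$\big|\log\Gamma(q,R,N)-\Phi\big|\le C(\theta+nR)\log(2R).$$

**Theorem 2 (optimal dependence on all parameters).** For all $q\in(0,1)$, $R\ge1$ and $2R\le N\le\infty$,
$$c(1+\theta)(1+n)\le\log\big(2\Gamma(q,R,N)\big)\le C(1+\theta)(1+n).$$

In both theorems the lower bound holds for the $R$-East model.

For fixed $R$, the error in Theorem 1 is $O_R(\log(1/q))$. So, up to a factor $q^{-O_R(1)}$, the worst relaxation time at range $R$ equals that of the East model at density $q^R$ on $N/R$ sites. In particular, as $q\to0$,
$$\log\Gamma(q,R,\infty)=\frac{R^2}{2}\log^2\frac1q+R\log\frac1q\,\log\log\frac1q+O_R\Big(\log\frac1q\Big),$$
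whereas (1) gives the upper bound $CR^3\log^2(1/q)$.

Since $1+\theta\le R\log(2/q)$, Theorem 2 replaces the factor $R^2$ in (1) by $R$. The gain is larger for $q$ near $1$. For example, $\Gamma(q,R,\infty)$ is bounded by an absolute constant when $q^R\ge1/2$, where (1) gives $2^{CR^3}$.

For fixed $q$ and $R\to\infty$, we determine $\log\Gamma$ only up to absolute constant factors.

### 1.4 Method

Section 3 proves a two-block inequality with constant $40\rho^{-5}$. Section 4 reduces the problem to $O(\rho^{-5})$ blocks of $R$ sites. Together they give the upper bound in Theorem 2.

Theorem 1 needs two further ideas. First, a constraint may look in both directions at once, so the obvious way of cutting the system uses $2R$ extra infections. Using Menger's theorem, we show in Section 5 that $R$ suffice. Second, we must gain the entropy of the position of the cut inside an arbitrary component. We do so in Section 6 by running the bisection on pointwise majorants of gradients, in place of variances.

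We use several ideas from elsewhere. Bisection for KCM is from [3], and block dynamics conditioned on local components is from [8]. Section 4 uses the martingale method [13]; see also [10]. Building auxiliary infections and then undoing them is Bennett's reversible pebbling strategy [2]; see [4] for graphs of larger width. Our majorants are modelled on Hajłasz gradients [7]. The lower bound adapts the bottleneck of [5]. The only external results needed in the proofs are Menger's theorem, the Harris inequality and martingale convergence.

## 2. Layered models

A *layered model* has a finite set of sites $\Lambda=B_1\sqcup\dots\sqcup B_m$. Each *layer* $B_j$ has at most $R$ sites and may be empty. We put $B_j=\varnothing$ for $j\notin[1,m]$.

A configuration is the set $\eta\subset\Lambda$ of infected sites, and $\eta+x$ means $\eta\cup\{x\}$. Under $\pi$, sites are infected independently with probabilities $q_x\in[q,1)$. For $x\in B_j$, the constraint $c_x$ is a nondecreasing function of $\eta\cap(B_{j-1}\cup B_j\cup B_{j+1})\setminus\{x\}$.

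For a set $I$ of indices write $B_I=\bigcup_{j\in I}B_j$. Now let $I$ be an interval. The *closure* $[\eta]_I$ is obtained from $\eta$ by repeatedly adding sites of $B_I$ whose constraint is satisfied. By monotonicity it does not depend on the order of additions, and it is nondecreasing in $\eta$.

A legal flip in $B_I$ preserves the closure, and each configuration is connected to its closure by such flips. Hence two configurations are connected by legal flips in $B_I$ exactly when they have the same closure. We then say that they lie in the same *$I$-class*.

Let $E_I$ be conditional expectation given the $I$-class. It is an orthogonal projection in $L^2(\pi)$, and $E_\varnothing$ is the identity. Put
$$V_I(f)=\|f-E_If\|^2,\qquad\mathcal D_I(f)=\sum_{x\in B_I}\pi(c_x\operatorname{Var}_xf).$$
If $I\subset I'$, then $E_IE_{I'}=E_{I'}E_I=E_{I'}$. If at least one index lies strictly between $I$ and $I'$, then $E_I$ and $E_{I'}$ commute, because neither resampling depends on the sites that the other changes.

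Let $G(m)\in[1,\infty]$ be the least constant such that $V_I\le G(m)\mathcal D_I$ in every layered model, for every interval with $|I|\le m$. Taking $f$ supported on one class shows that this inequality holds on each class separately.

**Normalisation.** To bound $V_I$ we may work in one $I$-class, say $\{\eta:[\eta]_I=\zeta\}$. The sites outside $B_I\cap\zeta$ are constant on this class. Absorb their states into the constraints and delete them. We are left with a layered model in which $I=[1,m]$ and the class is the increasing event
$$\mathcal C=\{\eta:[\eta]_{[1,m]}=\Lambda\}.\tag{2}$$
We call this the *normalised setting*, and write $\mu=\pi(\cdot\mid\mathcal C)$.

**Lemma 3.** For finite $N$, $\ \Gamma(q,R,N)\le5\rho^{-2}G(\lceil N/R\rceil)$.

*Proof.* Take a general KCM with component $\mathcal C$. Sites whose constraint vanishes throughout $\mathcal C$ are constant on $\mathcal C$, and we absorb them into the constraints. Divide the set $\Lambda$ of remaining sites, in increasing order, into layers of $R$ sites, the last possibly smaller. Constraints then involve only the same and adjacent layers. Write $G=G(\lceil N/R\rceil)$.

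Let $\sigma$ be the set of infected sites. Its closure is constant on $\mathcal C$. Each constraint is satisfied somewhere in $\mathcal C$, so this closure is $\Lambda$ and $c_x(\Lambda)=1$ for every $x$. In particular, all fully infected configurations communicate. Therefore
$$\mathcal C=\{\text{configurations whose infected set has closure }\Lambda\}.\tag{3}$$
So the law $\bar\mu$ of $\sigma$ is the equilibrium measure of a normalised layered model, and satisfies the Poincaré inequality with constant $G$. If some $q_x$ equal $1$, this follows by letting $q_x\uparrow1$. Each $c_x$ depends on at most $2R$ sites, so the Harris inequality gives $\bar\mu(c_x)\ge\rho^2$.

Give each site an independent mark $\omega_x$. It consists of a sample of $\pi_x$ conditioned to be infected and, if $q_x<1$, a sample conditioned not to be. The state of $x$ is the sample selected by $\sigma$. This represents $\mu$ as the image of $\bar\mu\otimes\nu$, where $\nu=\bigotimes_x\nu_x$ is the law of the marks. Lift all functions to this product space, where $\operatorname{Var}_x$ resamples both the infection status and the mark of $x$. Variances and Dirichlet forms are unchanged.

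Applying the Poincaré inequality for each fixed $\omega$, and then the law of total variance at each site, gives
$$\|g-\bar\mu g\|^2\le G\,\mathcal D(g)\quad\text{for all }g.$$
Suppose that $\nu_xg=0$ for some $x$. Then $\|c_xg\|^2\le\mathcal D(g)$. Since $\bar\mu g$ depends only on $\omega$,
$$\rho^2\|\bar\mu g\|^2\le\|c_x\,\bar\mu g\|^2\le2\|c_xg\|^2+2\|g-\bar\mu g\|^2\le4G\,\mathcal D(g).$$
Thus $\|g\|^2\le5\rho^{-2}G\,\mathcal D(g)$ for such $g$.

Finally, write $f=\nu f+\sum_xf_x$ with $f_x=(1-\nu_x)\prod_{y<x}\nu_yf$. The projections $\nu_y$ commute with each other and with the generator. The decomposition is therefore orthogonal both in $L^2$ and for $\mathcal D$. Apply the first bound to $\nu f$ and the second to each $f_x$, and sum. ∎

## 3. A two-block inequality

Given $f$, we say that a function $\psi\ge0$ *controls* a pair $(\xi,\xi')$ if
$$(f(\xi)-f(\xi'))^2\le\psi(\xi)+\psi(\xi').$$
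For a set $W$ of at most $2R$ sites, define
$$F_W\psi(\eta)=\sum_{S\subset W\setminus\eta}2^{|S|}\psi(\eta\cup S).$$

**Lemma 4.** Let $\psi\ge0$.

(a) $\pi(F_W\psi)\le\rho^{-4}\pi(\psi)$.

(b) Suppose that $\chi\subset\xi_0\subsetneq\dots\subsetneq\xi_s\subset\chi\cup W$ and that $\psi$ controls each pair $(\xi_{i-1},\xi_i)$. Then $(f(\xi_s)-f(\xi_0))^2\le3F_W\psi(\chi)$.

*Proof.* Substituting $\xi=\eta\cup S$ gives
$$\pi(F_W\psi)=\sum_\xi\pi(\xi)\psi(\xi)\prod_{x\in\xi\cap W}\Big(1+2\,\frac{1-q_x}{q_x}\Big).$$
Each factor is at most $q_x^{-2}$, which proves (a). For (b), Cauchy–Schwarz gives
$$(f(\xi_s)-f(\xi_0))^2\le\sum_{i=1}^s2^i\big(\psi(\xi_{i-1})+\psi(\xi_i)\big)\le3\sum_{i=0}^s2^i\psi(\xi_i),$$
and $|\xi_i\setminus\chi|\ge i$. ∎

Now work in the normalised setting. For $1\le j\le m$ let
$$\mathcal C_j^-=\{\eta:B_{[1,j-1]}\subset[\eta\cup B_j]_{[1,j-1]}\},\qquad\mathcal C_j^+=\{\eta:B_{[j+1,m]}\subset[\eta\cup B_j]_{[j+1,m]}\}.$$
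These events depend only on the layers before $j$ and after $j$, respectively. By monotonicity,
$$\mathcal C_j^-\cap\mathcal C_j^+\cap\{B_j\subset\eta\}\ \subset\ \mathcal C\ \subset\ \mathcal C_j^-\cap\mathcal C_j^+.\tag{4}$$
Let $\eta,\eta'$ be independent with law $\mu$, and define the spliced configurations
$$\chi_j=(\eta'\cap B_{[1,j]})\cup(\eta\cap B_{[j+1,m]}),\qquad0\le j\le m.$$
Thus $\chi_0=\eta$ and $\chi_m=\eta'$.

**Lemma 5.** For $1\le j\le m$ we have $\chi_{j-1}\cup B_j=\chi_j\cup B_j\in\mathcal C$. Moreover, if $\psi\ge0$ vanishes outside $\mathcal C$ and $|W|\le2R$, then
$$\mathbb E\,F_W\psi(\chi_j)\le\rho^{-5}\mu(\psi),\qquad0\le j\le m.$$

*Proof.* The first claim follows from (4). So does the inequality $\pi(\mathcal C)\ge\rho\,\pi(\mathcal C_j^-)\pi(\mathcal C_j^+)$.

By (4) again, the marginal of $\mu$ on $B_{[1,j]}$ has density at most $\pi(\mathcal C_j^+)/\pi(\mathcal C)$ with respect to that of $\pi$. Its marginal on $B_{[j+1,m]}$ has density at most $\pi(\mathcal C_j^-)/\pi(\mathcal C)$. Hence
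$$\mathbb P(\chi_j=\chi)\le\rho^{-1}\pi(\chi)/\pi(\mathcal C).$$
This is also true for $j=0$. Apply Lemma 4(a). ∎

**Proposition 6.** Let $\gamma=40\rho^{-5}$. If an interval $I$ is the disjoint union of two intervals $I_1,I_2$, then
$$V_I(f)\le\gamma\big(V_{I_1}(f)+V_{I_2}(f)\big).\tag{5}$$
Moreover,
$$G(m)\le\gamma^{1+\lceil\log m\rceil}.\tag{6}$$

*Proof.* Inequality (5) is trivial if one of the intervals is empty. Otherwise normalise, with $I_1=[1,j]$ and $I_2=[j+1,m]$. Put $W=B_j\cup B_{j+1}$ and
$$\psi=2\cdot\mathbf 1_{\mathcal C}\big((f-E_{I_1}f)^2+(f-E_{I_2}f)^2\big).$$
This function controls every pair of elements of $\mathcal C$ that lie in a common $I_1$-class or a common $I_2$-class.

Let $\xi\in\mathcal C$ with $W\not\subset\xi$. Build the closure of $\xi$ one site at a time, and let $y$ be the first site of $W$ that is added. If $y\in B_j$, then $y\in[\xi]_{I_1}$, because additions beyond layer $j+1$ do not affect the constraints in $B_{I_1}$. Likewise, if $y\in B_{j+1}$, then $y\in[\xi]_{I_2}$. In both cases $\psi$ controls $(\xi,\xi+y)$. Iterating and using Lemma 4(b), we get
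$$(f(\xi)-f(\xi\cup W))^2\le3F_W\psi(\xi),\qquad\xi\in\mathcal C.$$

By (4), the configurations $\eta\cup W$ and $\chi_j\cup W$ lie in the same $I_1$-class, and $\chi_j\cup W$ and $\eta'\cup W$ lie in the same $I_2$-class. Cauchy–Schwarz along the sequence
$$\eta,\quad\eta\cup W,\quad\chi_j\cup W,\quad\eta'\cup W,\quad\eta'$$
gives
$$(f(\eta)-f(\eta'))^2\le4\big(4F_W\psi(\eta)+2F_W\psi(\chi_j)+4F_W\psi(\eta')\big).$$
Taking half the expectation and using Lemma 5 gives $\operatorname{Var}_\mu f\le20\rho^{-5}\mu(\psi)$. This is (5).

For a single layer, normalise and take
$$\psi(\xi)=\mathbf 1_{\mathcal C}(\xi)\sum_{x\notin\xi}c_x(\xi)(f(\xi+x)-f(\xi))^2.$$
Then $\mu(\psi)\le q^{-1}\mathcal D(f)$. Every $\xi\in\mathcal C$ reaches $\Lambda$ by legal additions, each controlled by $\psi$. Lemma 4 gives
$$\operatorname{Var}_\mu f\le\mu\big((f-f(\Lambda))^2\big)\le3\rho^{-5}\mathcal D(f).$$
So $G(1)\le\gamma$. By (5), $G(2m)\le\gamma G(m)$, and (6) follows. ∎

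## 4. Reduction to polynomial length

**Proposition 7.** Let $k_*=\lceil5\theta\rceil+8$. Then $G(m)\le8G(2^{k_*})$ for every $m$.

*Proof.* We first show that, for $1\le a\le b<t$,
$$\big\|E_{[a,t]}(E_{[1,b]}-E_{[1,t]})\big\|^2\le(1-1/\gamma)^{b-a+1}.\tag{7}$$
Let $g=(E_{[1,b]}-E_{[1,t]})f$ and $g_j=E_{[j,t]}g$. For $a<j\le b+1$ we have $E_{[1,t]}g_j=0$. Also $E_{[1,j-2]}g_j=g_j$, because $E_{[1,j-2]}$ commutes with $E_{[j,t]}$ and fixes $g$. Applying (5) to the intervals $[1,j-2]$ and $[j-1,t]$ gives
$$\|g_j\|^2\le\gamma V_{[j-1,t]}(g_j)=\gamma\big(\|g_j\|^2-\|g_{j-1}\|^2\big).$$
Thus $\|g_{j-1}\|^2\le(1-1/\gamma)\|g_j\|^2$. Since $\|g_{b+1}\|\le\|f\|$, this proves (7).

Let $\ell=\lceil3\gamma\rceil$, so that $2\ell\le242\rho^{-5}\le2^{k_*}$. Adding empty layers if necessary, assume that $\ell$ divides $m$. For $i\le m/\ell$ put
$$P_i=E_{[1,i\ell]},\qquad\Delta_i=P_{i-1}-P_i,$$
where $P_i$ is the identity for $i\le0$. The $\Delta_i$ are mutually orthogonal projections, and $V_{[1,m]}(f)=\sum_i\|\Delta_if\|^2$.

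For $1\le i\le m/\ell$, let $A_i=[(i-2)\ell+1,i\ell]\cap[1,m]$ and $Q_i=E_{A_i}$. We have $Q_1\Delta_1=0$. For $i\ge2$, (7) gives
$$\|\Delta_iQ_i\|^2=\|Q_i\Delta_i\|^2\le e^{-3}<1/12.$$
The projection $Q_i$ commutes with $P_i$ and $P_{i-3}$. It therefore commutes with
$$\Pi_i=P_{i-3}-P_i=\Delta_{i-2}+\Delta_{i-1}+\Delta_i.$$
Hence $\Delta_iQ_i=\Delta_i\Pi_iQ_i=\Delta_iQ_i\Pi_i$, and
$$\|\Delta_if\|^2\le2\|f-Q_if\|^2+2\|\Delta_iQ_i\Pi_if\|^2\le2V_{A_i}(f)+\tfrac16\|\Pi_if\|^2.$$
Summing over $i$ gives $V_{[1,m]}\le2\sum_iV_{A_i}+\frac12V_{[1,m]}$. Each layer belongs to at most two of the $A_i$, so $V_{[1,m]}\le8G(2\ell)\mathcal D_{[1,m]}$. ∎

**Proof of the upper bound in Theorem 2.** By (6) and Proposition 7,
$$\log G(\lceil N/R\rceil)\le3+\Big(1+\min\big(\lceil\log(N/R)\rceil,k_*\big)\Big)\log\gamma\le C(1+n)(1+\theta).$$
Apply Lemma 3. ∎

## 5. Cutting the system with $R$ infections

Let $h_j(\eta)=|B_j\setminus\eta|$ be the number of healthy sites in layer $j$. Put
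$$p=R^2+1,\qquad M=(R+1)(R+2)p\le12R^4.$$

**Lemma 8.** Let $I=I_1\cup I_2$, where $I_1$ is an initial and $I_2$ a final subinterval of $I$. Let $j_1<\dots<j_M$ lie in $I_1\cap I_2$, and let $x\in[\eta]_I\setminus\eta$ lie in none of the layers $B_{j_i}$. Then there is a possibly empty set $S=\{y_1,\dots,y_s\}\subset\bigcup_iB_{j_i}\setminus\eta$ with the following properties.

(a) $|S|\le h_j(\eta)$ for every layer $B_j$ that meets $S$. In particular $|S|\le R$.

(b) Put $y_{s+1}=x$ and $S_k=\{y_1,\dots,y_k\}$. Then, for $0\le k\le s$,
$$y_{k+1}\in[\eta\cup S_k]_{I_1}\cup[\eta\cup S_k]_{I_2}.$$

*Proof.* Choose distinct sites $z_1,\dots,z_T=x$ of $B_I\setminus\eta$ that can legally be added to $\eta$ in this order. Let $Y$ be the set of these sites, and call $t$ the *time* of $z_t$.

*Step 1: two small cuts.* At least $(R+2)p$ of the indices $j_i$ share one value $h$ of $h_{j_i}(\eta)$. Divide $(R+2)p$ of them, from left to right, into $R+2$ groups of $p$ indices.

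For a group $P$, a *right chain* is a choice of one site of $Y$ in each layer of $P$, with times increasing from left to right. A *left chain* is defined in the same way, with times decreasing. Let $\kappa^+(P)$ and $\kappa^-(P)$ be the largest numbers of pairwise disjoint right chains and of pairwise disjoint left chains. Both are at most $R$.

A right chain and a left chain share at most one site. Counting the sites covered by two maximum families gives
$$p\kappa^+(P)+p\kappa^-(P)-\kappa^+(P)\kappa^-(P)\le ph.$$
Since $p>R^2$, integrality gives $\kappa^+(P)+\kappa^-(P)\le h$.

The $R+2$ values of $\kappa^+$ lie in $\{0,\dots,R\}$, so they cannot be strictly decreasing. Hence there are groups $P$ and $P'$, with $P$ to the left of $P'$, such that $\kappa^+(P)\le\kappa^+(P')$. It follows that
$$\kappa^+(P)+\kappa^-(P')\le h.$$

Consider the directed graph on $Y\cap B_P$ in which each site points to all later sites in the next layer of $P$. The right chains are its paths from the first layer to the last. By Menger's theorem, some set $S^+\subset Y\cap B_P$ of size $\kappa^+(P)$ meets every right chain of $P$. Similarly, some set $S^-\subset Y\cap B_{P'}$ of size $\kappa^-(P')$ meets every left chain of $P'$. Let $S=S^+\cup S^-$, listed in order of time. Property (a) holds.

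*Step 2: each site needs only one side.* Define a second directed graph, on all of $Y$. Draw an arc $z\to z'$ if $z$ is earlier than $z'$ and their layer indices differ by at most one. Then $c_{z'}=1$ as soon as $\eta$ and all in-neighbours of $z'$ are infected.

Fix $y=y_{k+1}$. Let $A$ consist of $y$ and all sites from which some directed path reaches $y$ without meeting $S\setminus\{y\}$. Every in-neighbour of a site of $A$ lies in $A\cup S_k$. By induction on time, for $i\in\{1,2\}$,
$$A\subset B_{I_i}\quad\Longrightarrow\quad A\subset[\eta\cup S_k]_{I_i}.$$
It remains to show that $A\subset B_{I_1}$ or $A\subset B_{I_2}$.

Suppose that the layer of $y$ lies strictly to the right of all of $P$. A directed path to $y$ from outside $B_{I_2}$ visits every layer of $P$, and its first visits to these layers form a right chain. The path therefore meets $S^+$, which does not contain $y$. Thus $A\subset B_{I_2}$.

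Otherwise, the layer of $y$ lies strictly to the left of all of $P'$. The symmetric argument with $S^-$ gives $A\subset B_{I_1}$. ∎

## 6. The sharp upper bound

### 6.1 Choosing the cut at random

Let $J$ be an interval of $Md$ indices, divided into consecutive intervals $J_1,\dots,J_M$ of length $d$. For $j\in J_i$ define
$$w_j(\eta)=\frac{q^{h_j(\eta)}}{Z_i(\eta)},\qquad Z_i(\eta)=\sum_{j'\in J_i}q^{h_{j'}(\eta)}\ge d\rho.$$
Write $\lambda(S)=\{j:S\cap B_j\ne\varnothing\}$. Call $S\subset B_J\setminus\eta$ *admissible for $\eta$* if

- $\lambda(S)$ contains at most one index from each $J_i$, and
- $|S|\le h_j(\eta)$ for every $j\in\lambda(S)$.

The empty set is admissible, and so is every subset of an admissible set. Define
$$K_J\psi(\eta)=\sum_{S\text{ admissible for }\eta}\psi(\eta\cup S)\prod_{j\in\lambda(S)}w_j(\eta).$$

**Lemma 9.** For $\psi\ge0$,
$$\pi(K_J\psi)\le(2R)^{7R}\max\Big(1,\frac1{d\rho}\Big)\pi(\psi).$$

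*Proof.* Fix $\xi$. For $S\subset\xi$ we have $\pi(\xi\setminus S)\le q^{-|S|}\pi(\xi)$. So the coefficient of $\pi(\xi)\psi(\xi)$ in $\pi(K_J\psi)$ is at most
$$\sum_S\prod_{j\in\lambda(S)}t_j(S),\qquad t_j(S)=q^{-|S\cap B_j|}\,w_j(\xi\setminus S),\tag{8}$$
where the sum is over sets $S\subset\xi$ that are admissible for $\xi\setminus S$.

In each $J_i$ choose one index maximising $q^{h_j(\xi)}$, and call it *special*. Fix $S$ as in (8) and put $\eta=\xi\setminus S$.

Suppose that $j\in\lambda(S)\cap J_i$ is not special. The configurations $\eta$ and $\xi$ agree on the other layers of $J_i$, so
$$Z_i(\eta)\ge Z_i(\xi)-q^{h_j(\xi)}\ge Z_i(\xi)/2.$$
Hence $t_j(S)=q^{h_j(\xi)}/Z_i(\eta)\le2w_j(\xi)$.

If $\lambda(S)$ contains a special index $j_0$, then admissibility gives
$$\prod_{\substack{j\in\lambda(S)\\ j\text{ special}}}t_j(S)\le q^{-|S|}w_{j_0}(\eta)\le\frac{q^{h_{j_0}(\eta)-|S|}}{d\rho}\le\frac1{d\rho}.$$

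Put $v_j=1$ for special $j$ and $v_j=2w_j(\xi)$ otherwise. Then $\sum_{j\in J}v_j\le3M$. Since $|S|\le R$, a given value of $\lambda(S)$ has at most $R$ elements and arises from at most $(R^2+1)^R$ sets $S$. So (8) is at most $\max(1,1/(d\rho))$ times
$$(R^2+1)^R\sum_{\lambda\subset J,\ |\lambda|\le R}\ \prod_{j\in\lambda}v_j\le\big((R^2+1)(1+3M)\big)^R\le(74R^6)^R\le(2R)^{7R}.\qquad∎$$

### 6.2 Majorants

An *$I$-majorant* of $f$ is a function $\Psi\ge0$ that controls $(\eta,\eta+x)$ whenever $x\in[\eta]_I\setminus\eta$. The flip at $x$ need not itself be legal.

Let $H(m)\ge1$ be the least constant such that, in every layered model and for every interval with $|I|\le m$, every $f$ has an $I$-majorant with
$$\pi(\Psi)\le H(m)\,\mathcal D_I(f).$$

**Lemma 10.** $H(m)\le2G(m)$ and $G(m)\le24m^2\rho^{-5}H(m)$.

*Proof.* The function $2(f-E_If)^2$ is an $I$-majorant, which gives the first bound.

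For the second, normalise and let $\psi$ be a majorant multiplied by $\mathbf 1_{\mathcal C}$. By (2), $\psi$ controls every pair $(\xi,\xi+x)$ with $\xi\in\mathcal C$. In the notation of Lemma 5, put
$$\zeta_0=\eta,\qquad\zeta_j=\chi_j\cup B_j\quad(1\le j\le m),\qquad\zeta_{m+1}=\eta'.$$
For $0\le j\le m$ let $W_j=B_j\cup B_{j+1}$. Both $\zeta_j$ and $\zeta_{j+1}$ belong to $\mathcal C$ and lie between $\chi_j$ and $\chi_j\cup W_j$. Join each of them to $\chi_j\cup W_j$ by adding sites one at a time. Lemma 4(b) gives
$$(f(\zeta_j)-f(\zeta_{j+1}))^2\le12F_{W_j}\psi(\chi_j).$$
By Cauchy–Schwarz and Lemma 5,
$$\operatorname{Var}_\mu f\le6(m+1)^2\rho^{-5}\mu(\psi)\le24m^2\rho^{-5}\mu(\psi).$$
Averaging over the classes finishes the proof. ∎

The polynomial loss in Lemma 10 is paid only once, because we run the bisection on $H$.

**Proposition 11.** For positive integers $m,d$ with $2Md\le m$,
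$$H(2m-2Md)\le(2R)^{12R}\max\Big(1,\frac1{d\rho}\Big)H(m).$$

*Proof.* It suffices to consider an interval with $m<|I|\le2m-2Md$. Let $I_1$ and $I_2$ consist of its first and last $m$ indices. Their intersection contains two disjoint intervals $J,J'$ of length $Md$.

Let $\psi$ be the sum of an $I_1$-majorant and an $I_2$-majorant of $f$, chosen so that $\pi(\psi)\le2H(m)\mathcal D_I(f)$. We claim that
$$\Psi=2(2R+1)(K_J\psi+K_{J'}\psi)$$
is an $I$-majorant. The proposition then follows from Lemma 9, since $8(2R+1)\le(2R)^{5R}$.

Let $x\in[\eta]_I\setminus\eta$. The site $x$ lies outside at least one of $B_J$ and $B_{J'}$, say outside $B_J$. Then $\eta$ and $\eta+x$ have the same weights and the same admissible sets for $J$.

Choose any indices $j_i\in J_i$, $1\le i\le M$, and take the sets $S_0=\varnothing,S_1,\dots,S_s$ from Lemma 8. They are admissible by Lemma 8(a). Consider the path
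$$\eta\cup S_0,\ \dots,\ \eta\cup S_s,\ (\eta+x)\cup S_s,\ \dots,\ (\eta+x)\cup S_0.$$
It has at most $2R+1$ steps. By Lemma 8(b) and monotonicity of closures, consecutive configurations differ by one site, which lies in the $I_1$-closure or the $I_2$-closure of the smaller configuration. So $\psi$ controls each step. By Cauchy–Schwarz,
$$(f(\eta+x)-f(\eta))^2\le2(2R+1)\sum_{\substack{S\text{ admissible}\\ \lambda(S)\subset\{j_1,\dots,j_M\}}}\Big(\psi(\eta\cup S)+\psi\big((\eta+x)\cup S\big)\Big).$$

Now average over independent choices of the $j_i$, where $j_i$ has law $(w_j(\eta))_{j\in J_i}$. An admissible set $S$ appears in the sum with probability $\prod_{j\in\lambda(S)}w_j(\eta)$. The average of the right-hand side is therefore
$$2(2R+1)\big(K_J\psi(\eta)+K_J\psi(\eta+x)\big)\le\Psi(\eta)+\Psi(\eta+x).\qquad∎$$

### 6.3 Proof of the upper bound in Theorem 1

Here $q\le1/2$, so $1\le n\le\theta$. Fix an integer $k\ge1$ and define
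$$m_0=5M,\qquad d_i=\lceil2^i/k\rceil,\qquad m_{i+1}=2m_i-2Md_i\qquad(0\le i<k).$$
Since $\sum_{i<k}d_i2^{-i}\le3$, for $i\le k$ we have
$$2^{-i}m_i=5M-M\sum_{l<i}d_l2^{-l}\ge2M.$$
In particular $m_k\ge2^k$, and $m_i\ge2Md_i$ for $i<k$. Proposition 11 gives
$$H(2^k)\le H(5M)\,(2R)^{12Rk}\prod_{i=0}^{k-1}\max\big(1,k2^{\theta-i}\big).$$
By Lemma 10 and (6), $\log H(5M)\le C\theta\log(2R)$. Using Lemma 10 again,
$$\log G(2^k)\le\sum_{i=0}^{k-1}(\theta+\log k-i)_++C(\theta+kR)\log(2R).\tag{9}$$

*Case $N/R\le2^\theta$.* Take $k=\lceil n\rceil$, so that $\lceil N/R\rceil\le2^k$. The sum in (9) equals
$$k\theta-\binom k2+k\log k=\Phi+O(\theta).$$

*Case $N/R>2^\theta$.* Now $n=\theta$. Take $k=k_*\le14\theta$ and use Proposition 7. The sum in (9) is at most
$$\tfrac12(\theta+\log k+1)^2\le\tfrac12\theta^2+\theta\log\theta+C\theta=\Phi+C\theta.$$

In both cases $k\le14n$, and Lemma 3 completes the proof. The bound in the second case does not depend on $N$, so it also covers $N=\infty$. ∎

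## 7. Lower bounds

Let $T$ be the relaxation time of the $R$-East model, and put
$$\beta=1+R(1-q)\le1+\min(R,\theta).$$

**Proposition 12.** We have $T\ge1/\rho$. If $n\ge3$, then
$$\log T\ge\Phi-n\log\beta-C\theta.$$

*Proof.* The equilibrium measure is $\pi$. Our test functions depend on finitely many positive sites. Replacing all nonpositive sites by an infected boundary can only increase their Dirichlet forms. We may therefore treat those sites as infected, also when $N=\infty$.

The indicator that site $R+1$ is infected has variance $q(1-q)$ and Dirichlet form $\rho q(1-q)$. This gives $T\ge1/\rho$.

Now let $n\ge3$, and put
$$k=\lfloor n\rfloor-1,\qquad D=2^k,\qquad m=D+2,\qquad r=\beta\rho.$$
Then $mR\le N$, $m\rho\le1$ and $r\le(1+\theta)2^{-\theta}\le1/2$.

*Step 1: projection to East moves.* Let $B_j=\{(j-1)R+1,\dots,jR\}$ for $j\ge0$. A *run* is a set of $R$ consecutive infected sites. Let $X(\eta)$ be the set of $j\in[0,m]$ such that some run has its right end in $B_j$.

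A legal flip at $x$ requires a run ending at $x-1$, say in $B_z$. The flip affects only runs ending in $[x,x+R-1]\subset B_z\cup B_{z+1}$. Thus $z\in X$ both before and after the flip, and $X$ can change only by gaining or losing $z+1$.

For $j\ge2$, the event $\{j\in X\}$ is increasing and depends only on $B_{j-1}\cup B_j$. Hence these events are independent for indices at mutual distance at least $2$. The leftmost run ending in $B_j$ either ends at the first site of $B_j$ or is preceded by a healthy site. Therefore
$$\pi(j\in X)\le\rho+(R-1)(1-q)\rho\le r\qquad(j\ge2).$$

*Step 2: the test function.* As in [5], erase points in order of their distance to the previous point. Set $X^{(0)}=X$ and
$$X^{(d)}=\{j\in X^{(d-1)}:j-d\notin X^{(d-1)}\}.$$
Distinct points of $X^{(d)}$ are at distance greater than $d$. Let $f=\mathbf 1\{m\in X^{(D)}\}$.

If $m\notin X$, then $f=0$. If $B_m$ is fully infected and $X\cap[2,m-1]=\varnothing$, then $f=1$. These last two events are independent. By the Harris inequality,
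$$\operatorname{Var}_\pi f\ge\rho(1-r)^{D+1}\ge\rho\,4^{-rm}\ge\rho\,4^{-\beta}\ge\rho^3/4.\tag{10}$$

*Step 3: the boundary forces $k$ separated points.* Let $\partial$ be the set of configurations in which legally healing some site changes $f$. For $\eta\in\partial$, write $X=X(\eta)$. By Step 1 there is $z\in[0,m-1]$ such that $z,z+1\in X$ and the set $X'=X\setminus\{z+1\}$ satisfies $X'^{(D)}\ne X^{(D)}$.

Let $U\supset\{z,z+1\}$ be an integer interval of cardinality $u\le D$. We claim that $X\setminus U$ has a point within distance $u-1$ of $U$.

Suppose not. Then the first $u-1$ stages of erasure act separately on $U$ and on its complement. The sets $X$ and $X'$ agree on the complement. In $U$, only the leftmost point survives these stages, and this point is the same for both sets. So $X^{(u-1)}=X'^{(u-1)}$, a contradiction.

Start with $U_0=\{z,z+1\}$. Given $U_{i-1}$, choose a point $y_i$ as in the claim. Form $U_i$ by extending $U_{i-1}$ on that side up to $y_i$ and one integer beyond it. The cardinalities $u_i=|U_i|$ satisfy
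$$u_0=2,\qquad1\le u_i\le2u_{i-1}.\tag{11}$$
Since $u_{k-1}\le2^k=D$, this produces points $y_1,\dots,y_k\in X$. They are at mutual distance at least $2$, because $U_i$ contains $y_i$ and both its neighbours. They are determined by $z$, the $k$ choices of side, and $(u_1,\dots,u_k)$.

*Step 4: counting.* To a sequence satisfying (11), associate the unit cube $\prod_{i=1}^k(u_i+1,u_i+2]$. These cubes are disjoint, and each of their points $(t_i)$ satisfies
$$3\ge t_1/2\ge t_2/4\ge\dots\ge t_k/2^k>0.$$
Comparing volumes, there are at most $3^k2^{k(k+1)/2}/k!$ such sequences.

At most one of the $y_i$ lies in $\{0,1\}$. Step 1 and a union bound give
$$\pi(\partial)\le m\,6^k\,2^{k(k+1)/2}\,r^{k-1}/k!.$$
The function $f$ depends on at most $mR$ sites, and each heals at rate at most $1-q$. Hence
$$\mathcal D(f)\le mR(1-q)\,\pi(\partial)\le m\beta\,\pi(\partial).$$
Combining this with (10), $k!\ge(k/e)^k$ and $k\le\theta$, we obtain
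$$\log T\ge k\theta-\frac{k^2}2+k\log k-k\log\beta-C\theta.$$
Since $n-2\le k\le n\le\theta$, the proposition follows. ∎

**Proof of the lower bound in Theorem 1.** For $n\ge3$, use Proposition 12 and $\log\beta\le\log(2R)$. For $1\le n<3$, we have $\Phi\le C\theta$ and $T\ge1$. ∎

**Proof of the lower bound in Theorem 2.** Let $n_0$ be a large absolute constant. If $n\ge n_0$, then also $\theta\ge n_0$, and Proposition 12 gives
$$\log T\ge\frac{n\theta}2-n\log(1+\theta)-C\theta\ge\frac{n\theta}4.$$
If $n<n_0$, use $\log(2T)\ge1+\theta$. ∎

The test functions depend on finitely many sites, so these bounds hold for $\Gamma(q,R,N)$ also when $N=\infty$. This completes the proofs of Theorems 1 and 2.

## 8. Infinite volume

Let $L\subset\mathbb Z$ be infinite. As in [8], a component is specified by the set of sites that can eventually be updated and by the states of the other sites. Absorb the latter into the constraints. Then $\mathcal C$ is the event that each constraint can be satisfied after finitely many legal updates. Assume $\pi(\mathcal C)>0$, so that $\mu=\pi(\cdot\mid\mathcal C)$ is defined. Define $T_{\rm rel}$ using functions of finitely many sites.

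**Proposition 13.** In this setting, $T_{\rm rel}\le\Gamma(q,R,\infty)$.

*Proof.* Let finite sets $L_i$ increase to $L$. Let $\mathcal F_i$ be the $\sigma$-field of events invariant under legal updates in $L_i$. Conditionally on $\mathcal F_i$, the measure $\mu$ is the equilibrium measure of a general KCM on $L_i$. Hence
$$\mu\big((f-\mu(f\mid\mathcal F_i))^2\big)\le\Gamma(q,R,\infty)\,\mathcal D(f).$$
By reverse martingale convergence, the same holds with $\mathcal F_\infty=\bigcap_i\mathcal F_i$ in place of $\mathcal F_i$. It remains to show that $\mathcal F_\infty$ is trivial under $\mu$.

Let $\eta\in\mathcal C$ and let $A\subset L$ be finite. For large $i$, every site of $A$ can eventually be updated using only updates in $L_i$. By (3), applied in $L_i$, the configuration $\eta$ communicates with every configuration that is infected on $A$ and agrees with $\eta$ elsewhere.

Suppose that an invariant event $\mathcal A\subset\mathcal C$ and $\mathcal C\setminus\mathcal A$ both have positive probability. By martingale convergence, there are a finite set $A$ and configurations $\alpha,\alpha'$ on $A$ with
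$$\pi(\mathcal A\mid\alpha)>\tfrac12,\qquad\pi(\mathcal C\setminus\mathcal A\mid\alpha')>\tfrac12.$$
So some configuration $\omega$ on $L\setminus A$ satisfies $\alpha\omega\in\mathcal A$ and $\alpha'\omega\in\mathcal C\setminus\mathcal A$. By the previous paragraph these two configurations communicate. This contradicts the invariance of $\mathcal A$. ∎
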